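# Resolving the closed channel of Feshbach resonances

Claude

*Autonomous unpublished manuscript*

In quantum defect theory, the energy of the bare bound state behind a Feshbach resonance drops out of the two-body observables. Here that approximation is removed, and the optimal resolution of the bare energy is derived. For an isolated resonance whose coupling has range $R$ and norm at most $M$, two-body data of precision $\varepsilon\to0$ leave a worst-case uncertainty

$$[16+o(1)]\,\frac{2\mu R^2M^2}{\hbar^2}\left[\frac{\ln\ln(1/\varepsilon)}{\ln(1/\varepsilon)}\right]^4 .$$

The constant is exact and does not depend on the open-channel potential or the energy window. It is unchanged if the closed-channel scattering length is also measured exactly. For any number of locally coupled channels with distinct thresholds and a van der Waals tail, it is further shown that the exact elastic phase shift on one energy interval determines the whole potential matrix, up to the signs of the channel states.

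## 1 Introduction

A Feshbach resonance arises when a bound state in a closed channel is coupled to a scattering continuum. The energy $E_{\rm b}$ of this bare state is a basic parameter in models of ultracold atoms [1] and exotic hadrons [2]. It differs from the observed position of the resonance by a shift $\Delta_0$, which depends on the details of the closed channel [3].

Naidon [4] showed that these details disappear from two-body observables in the quantum defect theory (QDT), which treats wave functions as energy independent in the coupling region. For instance, the dressed bound state at $E_{\rm d}=-\hbar^2\kappa^2/2\mu$ obeys

$$E_{\rm d}=E_{\rm b}+\Delta_0+\frac{\gamma}{\lambda(\kappa)-a_{\rm o}},\tag{1}$$

where $\gamma$ is the reduced width, $a_{\rm o}$ is the open-channel scattering length, and $\lambda$ is fixed by the potential tail. Only the sum $E_{\rm b}+\Delta_0$ appears, and it was concluded that $E_{\rm b}$ cannot be determined for magnetic resonances. The same work proposed measuring one closed-channel parameter, the length $a_{\rm c}$, by photoassociation. A related freedom to readjust a bare mass at fixed scattering length and effective range occurs in separable models [5].

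These results leave open how much information lies in the corrections to Eq. (1). Exact data would give $E_{\rm b}$ by analytic continuation to infinite energy, but such continuations are unstable. Their stability has been studied for several linear classes of analytic functions [6–9]. The present problem is nonlinear in the coupling and, to the author's knowledge, its optimal resolution has not been obtained.

The two-channel model is set up without the QDT approximation in Sec. 2. Section 3 constructs models with different bare energies that agree to any order beyond the QDT. The optimal resolution is given in Sec. 4, and multichannel systems are treated in Sec. 5. The scope of the results is discussed in Sec. 6, and the proofs are in the appendices.

## 2 Two-channel model

Units are chosen so that $\hbar^2/2\mu=1$, where $\mu$ is the reduced mass, and energies are measured from the open-channel threshold. The s-wave open channel is described by $H_{\rm o}=-d^2/dr^2+V(r)$, with wave functions vanishing at $r=0$. The potential is real and bounded, with $\int_0^\infty r|V|\,dr<\infty$. A hard core may be taken as the origin.

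In the isolated resonance model [4], a single bare state $\phi_{\rm b}$ is coupled to this channel through a real radial function $w=H_{\rm oc}\phi_{\rm b}$. It is assumed that

$$w(r)=0\quad(r>R),\qquad \|w\|^2=\int_0^Rw^2\,dr\le M^2.\tag{2}$$

Any bound on the norm of the inter-channel coupling $H_{\rm oc}$ provides a value of $M$.

A magnetic field adds a known energy $\delta\mu B$ to $E_{\rm b}$. The observables at all fields are encoded in

$$\mathcal E(E)=E_{\rm b}+(w|(E+i0^+-H_{\rm o})^{-1}|w),\tag{3}$$

where $(f|g)=\int fg\,dr$. The dressed energy solves $E_{\rm d}=\delta\mu B+\mathcal E(E_{\rm d})$. The phase shift is $\eta=\eta_{\rm o}-\arg[E-\delta\mu B-\mathcal E(E)]$ modulo $\pi$, where $\eta_{\rm o}$ is that of the open channel. Measuring $\mathcal E(E)$ thus means measuring the position and width of the resonance in magnetic field at energy $E$.

As in R-matrix theory [10], space is divided at $r=R$, with the following notation.

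- The regular solution $\varphi_E$ has $\varphi_E(0)=0$ and $\varphi_E'(0)=1$. Its boundary values are $p=\varphi_E(R)$ and $p_1=\varphi_E'(R)$.
- The outgoing (or decaying) solution has logarithmic derivative $t(E)$ at $R$, and $J=tp-p_1$.
- The inner levels $E_1<E_2<\dots$ are the eigenvalues of $H_{\rm o}$ with a hard wall at $R$. Their normalised eigenfunctions $\chi_n$ have slopes $d_n=\chi_n'(R)>0$, and $w_n=(\chi_n|w)$.

One then has exactly (see Appendix A)

$$\mathcal E=F+\frac{(w|\varphi_E)^2}{pJ},\tag{4}$$

$$F=E_{\rm b}+\sum_n\frac{w_n^2}{E-E_n},\qquad (w|\varphi_E)=p\sum_n\frac{w_nd_n}{E-E_n}.\tag{5}$$

The QDT retains only the energy dependence of $t$, so that $F$ becomes a constant in which $E_{\rm b}$ is hidden.

## 3 Explicit example

Choose two disjoint finite sets $\mathcal N$ and $\mathcal S$ of positive inner levels, with $N$ levels in $\mathcal N$. Choose also real weights $m_n$ and real energies $\xi_1,\dots,\xi_N$. The $\xi_i$ may coincide, but must avoid the chosen levels and the zeros of $J$. Define

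$$h(E)=\frac{\prod_{i}(E-\xi_i)}{\prod_{n\in\mathcal N}(E-E_n)}=1+\sum_{n\in\mathcal N}\frac{c_n}{E-E_n},\qquad m(E)=\sum_{n\in\mathcal S}\frac{m_nE_n}{E_n-E},\tag{6}$$

and assume that $m(E_n)\neq0$ on $\mathcal N$. The product $hm$ vanishes at infinity, so $hm=\sum_n\bar c_n/(E-E_n)$. Its residues are $\bar c_n=c_nm(E_n)$ on $\mathcal N$ and $\bar c_n=-m_nE_nh(E_n)$ on $\mathcal S$.

For any energy $D$ and any real $\alpha\ne0$, set

$$q=\alpha\sum_{n\in\mathcal N\cup\mathcal S}\frac{\bar c_n}{d_n}\chi_n,\qquad s=\frac{D}{4\alpha}\sum_{n\in\mathcal N}\frac{d_n}{m(E_n)}\chi_n.\tag{7}$$

Consider two models with

$$w^\pm=w^0+s\pm q,\qquad E_{\rm b}^+-E_{\rm b}^-=D,\tag{8}$$

where $w^0$ is any coupling without components on $\mathcal N\cup\mathcal S$. Since $4s_nq_n=Dc_n$ on $\mathcal N$, Eq. (5) gives $F^+-F^-=Dh$ and $(q|\varphi_E)=\alpha phm$. Equation (4) then yields

$$\boxed{\mathcal E^+-\mathcal E^-=h(E)\left[D+\frac{4\alpha\,m(E)\,(w^0+s|\varphi_E)}{J(E)}\right]}\tag{9}$$

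The bare energies differ by an arbitrary amount, yet the observables coincide exactly at the $N$ chosen energies, for all magnetic fields. If all $\xi_i=0$, the difference is $O(E^N)$. No finite number of low-energy corrections to the QDT can therefore determine $E_{\rm b}$ in general. The only cost of this construction is the norm of the coupling.

## 4 Resolution of the bare energy

### 4.1 Sharp law

Let the open channel be known, and let the data cover a closed bounded interval $I$ of non-zero length. This window may lie above, below or across the threshold. It must contain no bound-state energy of $H_{\rm o}$, and if $0\in I$, then $H_{\rm o}$ must have no zero-energy resonance. The resolution is defined by

$$\omega(\varepsilon)=\sup\left\{|E_{\rm b}-\tilde E_{\rm b}|\ :\ \max_I|\mathcal E-\tilde{\mathcal E}|\le\varepsilon\right\},\tag{10}$$

where the supremum runs over all pairs of models satisfying Eq. (2). It is the largest possible spread of bare energies among models that fit the same data within $\varepsilon/2$.

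The first main result, with units restored, is that as $\varepsilon\to0$,

$$\boxed{\omega(\varepsilon)=[16+o(1)]\,\frac{2\mu R^2M^2}{\hbar^2}\left[\frac{\ln\ln(1/\varepsilon)}{\ln(1/\varepsilon)}\right]^4}\tag{11}$$

Here $\varepsilon$ may be expressed in any fixed energy unit. The upper bound follows from a sum rule (see Appendix B). The lower bound is attained by the models of Eq. (8) with a suitable set of levels (see Appendix C).

The bare energy is thus determined by two-body observables, and even by a short piece of the binding-energy curve. However, each gain in resolution requires an enormous gain in precision. Resolving a small difference $D$ in the worst case requires

$$\varepsilon=\nu^{-[1+o(1)]\nu},\qquad \nu=2\left(\frac{2\mu R^2M^2}{\hbar^2D}\right)^{1/4}.\tag{12}$$

This ambiguity occurs near every resonance. Given a model with $\|w\|<M$, the pairs can be chosen so that their functions $\mathcal E^\pm$ converge on $I$ to that of the given model. Their bare energies then differ by Eq. (11), with $M^2$ replaced by $M^2-\|w\|^2$.

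Some bound on the coupling is necessary. In Eq. (9), take $w^0=0$, $\xi_1=0$, a single high level for $\mathcal N$, and a single much higher level of weight 1 for $\mathcal S$. As the levels rise, $h\to0$ on $I$ while the bracket stays bounded, for any $D$. Without a bound $M$, one therefore has $\omega(\varepsilon)=\infty$ for all $\varepsilon>0$.

### 4.2 Short-distance data

In Ref. [4], the shift $\Delta_0$ is expressed through three closed-channel parameters $W_0$, $a_{\rm c}$ and $a_{\rm c}'$. The first two are defined by the overlaps of $w$ with two zero-energy solutions of the open channel. They would be fixed by the width and the proposed photoassociation measurement.

The two models of each extremal pair in Appendix C have exactly the same overlap with *every* zero-energy solution. Hence Eq. (11), including its constant, still holds if the models in Eq. (10) are required to share $W_0$ and $a_{\rm c}$.

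### 4.3 Unknown open channel

Suppose that $V$ is known only for $r>R$, and satisfies a fixed bound inside. Suppose also that $I$ contains positive energies, on which $\eta_{\rm o}$ is known to precision $O(\varepsilon)$. The same law then holds with a prefactor between $16$ and $64$ (see Appendix B.4).

## 5 Multichannel resonances

The isolated resonance approximation is now dropped. Consider $N_{\rm ch}$ s-wave channels with known, distinct thresholds $0=E^{(1)}<E^{(2)}<\dots$, and Hamiltonian

$$-\frac{d^2}{dr^2}+{\rm diag}(E^{(j)})+\mathsf V(r).\tag{13}$$

The matrix $\mathsf V$ is real, symmetric and bounded. For $r>R$ it equals $-C_6/r^6$ times the identity, with known $C_6\ne0$. The channels are assumed not to split into two uncoupled groups.

The second main result concerns the elastic phase shifts of two such systems at a single magnetic field (see Appendix D):

$$\boxed{\eta=\tilde\eta\ \text{ on an open subinterval of }(0,E^{(2)})\ \Longrightarrow\ \tilde{\mathsf V}=U\mathsf VU}\tag{14}$$

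The equality holds almost everywhere, and $U={\rm diag}(\pm1)$ is constant. It only changes the signs of the channel states. Every closed-channel potential, and hence every bare energy, is therefore determined.

Coupled-channel inversion normally starts from the full scattering matrix and bound-state data [11]. Here one matrix element suffices, at energies where all other channels are closed. The proof uses continuation around thresholds, an idea due to Le Couteur and Newton [12]. The van der Waals tail supplies enough distinct branches at each threshold to separate all the matrix elements.

## 6 Discussion

### 6.1 Relation to the quantum defect theory

The formulas of Ref. [4] remain valid within their approximation, and Eq. (11) quantifies the insensitivity found there. There is also a simple non-asymptotic constraint. Above threshold, $F={\rm Im}(J\mathcal E)/(p\,{\rm Im}\,t)$ is measurable, and the Cauchy–Schwarz inequality applied to Eq. (5) gives

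$$|E_{\rm b}-F(E)|\le M\sqrt{|dF/dE|}.\tag{15}$$

The QDT neglects $dF/dE$. At bounded coupling, the bare energy cannot be moved far from $F$ without producing a deviation from the QDT.

Deep and shallow potentials obey the same law (11). The depth and the window affect only how small $\varepsilon$ must be before the law applies.

### 6.2 Limitations

Equation (11) is a worst-case statement. Its extremal couplings contain rapidly oscillating parts, and assuming a specific shape for $w$ can give a much better resolution. The law is also asymptotic, and should not be used as a numerical error bar at moderate precision. Equation (14) concerns exact data and comes with no stability estimate. Both results assume that the coupling vanishes beyond a finite distance.

## 7 Conclusion

The insensitivity of a Feshbach resonance to its bare energy persists at every finite order beyond the quantum defect theory, but it is not exact. For bounded couplings, the remaining sensitivity follows the sharp law (11), which a measurement of the closed-channel scattering length does not improve. For local multichannel interactions with a van der Waals tail, exact elastic data determine the closed channels completely.

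# Appendix

## A Inner and outer regions

Let $\psi_0$ and $\psi_1$ solve $H_{\rm o}\psi=E\psi$ with $(\psi,\psi')=(1,0)$ and $(0,1)$ at $R$, respectively. Define the entire functions

$$X_i(E)=\iint w(r)\,\varphi_E(r_<)\,\psi_i(r_>)\,w(r')\,dr\,dr'.$$

The outgoing Green's function is $\varphi_E(r_<)(\psi_0+t\psi_1)(r_>)/J$, and the one with a wall at $R$ is $\varphi_E(r_<)\psi_1(r_>)/p$. Thus

$$\mathcal E=E_{\rm b}+\frac{X_0+tX_1}{J},\qquad F=E_{\rm b}+\frac{X_1}{p}.\tag{A.1}$$

Since $p\psi_0+p_1\psi_1=\varphi_E$, subtraction gives Eq. (4). Green's identity gives $(E-E_n)(\chi_n|\varphi_E)=pd_n$, and Eq. (5) follows by expanding on the $\chi_n$. By the assumptions on $I$, both $1/J$ and the outgoing Green's function are continuous and bounded for $E\in I$ and $r,r'\le R$.

The following standard facts are used [13]. With $E=k^2$, $y=|{\rm Im}\,k|$ and $r\le R$,

$$(1+|k|)|\varphi_E|+|\varphi_E'|\le Ce^{ry},\qquad (1+|k|)|\psi_1|+|\psi_0|\le Ce^{(R-r)y},\tag{A.2}$$

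and $p=\sin(kR)/k+O(e^{Ry}/|k|^2)$. For large $n$,

$$\sqrt{E_n}=\frac{n\pi}{R}+o(1),\qquad d_n^2\sim\frac{2E_n}{R},\qquad \frac{\chi_n'(0)}{d_n}=(-1)^n+o(1).\tag{A.3}$$

The function $t$ is the Weyl function of the outer region [14], so

$$t(E)={\rm const}+\int\left(\frac1{\lambda-E}-\frac{\lambda}{1+\lambda^2}\right)d\varrho(\lambda).\tag{A.4}$$

The positive measure $\varrho$ consists of finitely many atoms below zero. Above zero it has the continuous, strictly positive density ${\rm Im}\,t/\pi$.

Below, $\nu=\ln(1/\varepsilon)/\ln\ln(1/\varepsilon)$, so that $\nu\ln\nu\sim\ln(1/\varepsilon)$. A number $0<\tau<1$ is fixed and sent to zero at the end. The constants $c,C>0$ are independent of $\varepsilon$ and of the couplings.

## B Upper bound

### B.1 Taylor coefficients

Take two models admitted in Eq. (10). Their difference $D=E_{\rm b}-\tilde E_{\rm b}$ is bounded, because the Green's function is bounded on $I$. By Eq. (A.1),

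$$J(\mathcal E-\tilde{\mathcal E})=gt+g_0,$$

where $g=p(F-\tilde F)=Dp+X_1-\tilde X_1$ and $g_0=-Dp_1+X_0-\tilde X_0$. Both functions are entire and real on the real axis. Equation (A.2) gives

$$(1+|k|)\,|g(k^2)|+|g_0(k^2)|\le Ce^{Ry}.\tag{B.1}$$

Choose a closed subinterval $I'\subset I$ that avoids zero and the poles of $t$. By Cauchy's estimate, the coefficients of $E^n$ in $g$ and $g_0$ are at most $C(eR/2n)^{2n}$. Their Taylor polynomials $\mathcal P$ and $\mathcal P_0$ of degree $d=\lceil\nu\rceil$ therefore have errors at most $\varepsilon^{2-o(1)}$ on $I'$, and

$$|\mathcal Pt+\mathcal P_0|\le C\varepsilon\quad\text{on }I'.\tag{B.2}$$

Let $\|\mathcal P\|$ be the largest modulus of the coefficients. It is equivalent, within factors $C^d$, to the maximum norm or the $L^2$ norm on any fixed interval. It will be shown that

$$\|\mathcal P\|\le C^d\varepsilon=\varepsilon^{1-o(1)}.\tag{B.3}$$

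If $I'$ is above threshold, this follows from the imaginary part of Eq. (B.2).

If $I'$ is below threshold, take the divided difference of $\mathcal P^2t+\mathcal P\mathcal P_0$ at $2d+2$ equally spaced points $x_i$ spanning $I'$. By Eq. (B.2), its modulus is at most $C^d\varepsilon\|\mathcal P\|$. The divided difference annihilates polynomials of degree at most $2d$, so by Eq. (A.4) it equals

$$\int\frac{\mathcal P(\lambda)^2\,d\varrho(\lambda)}{\prod_i(\lambda-x_i)}.$$

The denominator has an even number of factors and is positive on the support of $\varrho$. The range $1\le\lambda\le2$ alone contributes at least $c^d\|\mathcal P\|^2$. This proves Eq. (B.3).

### B.2 Estimate on a large circle

This step uses a Chebyshev expansion, as in Refs. [6,9]. By Eq. (B.1) and the Paley–Wiener theorem,

$$g(k^2)=\int_{-R}^R\hat g(x)e^{ikx}dx,\qquad\|\hat g\|_{L^2}\le C.$$

Set $l=\lfloor(1-\tau)\nu\rfloor$. By Eq. (B.3), the moments of $\hat g$ of order $n<l$ are at most $l!\,\varepsilon^{1-o(1)}\le\varepsilon^{\tau-o(1)}$. The Chebyshev polynomials $T_n(x/R)$ with $n<l$ have coefficients bounded by $C^l$. For small $\varepsilon$, therefore,

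$$\left|\int\hat g(x)\,T_n(x/R)\,dx\right|\le\varepsilon^{\tau/2}\qquad(n<l).\tag{B.4}$$

Expand $e^{ikR\cos\vartheta}=\sum_{n\in\mathbb Z}\beta_ne^{in\vartheta}$, where $\beta_{-n}=\beta_n$ and $|\beta_n|\le e^{Ry}$. On the line ${\rm Im}\,\vartheta=v\ge0$, this function is bounded by $\exp\big(R\sqrt{y^2+|k|^2\sinh^2v}\big)$. Parseval's identity on that line controls the terms $|n|\ge l$, and Eq. (B.4) controls the others:

$$|g(k^2)|\le C\exp\left(R\sqrt{y^2+|k|^2\sinh^2v}-lv\right)+2l\,\varepsilon^{\tau/2}e^{Ry}.\tag{B.5}$$

Now take

$$|k|=\rho\equiv\frac{\pi}{R}\left(\lceil l^{3/2}\rceil+\tfrac12\right),\qquad v=\frac{ly}{R\rho^2},\qquad A=\frac{l^2}{2R}.$$

For $y>0$, the inequality $\sqrt{y^2+z}\le y+z/2y$ bounds the first exponent by $Ry-Ay/\rho^2+O(lv^3)$, and $lv^3=O(l^{-1/2})$. The same bound is immediate for $y=0$. The last term of Eq. (B.5) is smaller than the resulting estimate, because $A/\rho=O(l^{1/2})$ while $\ln(1/\varepsilon)\ge l$. On this circle $|p|\ge ce^{Ry}/\rho$, so

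$$|F-\tilde F|\le C\rho\,e^{-A|{\rm Im}(1/k)|}\qquad(|k|=\rho).\tag{B.6}$$

### B.3 Sum rule

Set $A_1=(1-\tau)A$ and $A_2=\tau A/14$, and introduce

$$\Psi(E)=\sin^2\left(\frac{A_1}{2k}\right)\left[\frac{\sin(A_2/k)}{A_2/k}\right]^{14}.$$

The first factor is the extremal function of Bernstein's inequality in the variable $1/k$. The function $\Psi$ is analytic for $E\ne0$, lies in $[0,1]$ for $E>0$, and equals $A_1^2/4E+O(E^{-2})$ at infinity.

On the circle, $|\Psi|\le Cl^{-7}e^{A|{\rm Im}(1/k)|}$. By Eq. (B.6), the integral of $(F-\tilde F)\Psi$ over $|E|=\rho^2$ is $O(\rho^3l^{-7})=o(1)$. Evaluating it term by term from Eq. (5), with the residues outside the circle, gives

$$\frac{DA_1^2}{4}=\sum_{E_n>\rho^2}w_n^2\Psi(E_n)-\sum_{E_n>\rho^2}\tilde w_n^2\Psi(E_n)+o(1).\tag{B.7}$$

Each sum lies in $[0,M^2]$. Hence

$$|D|\le\frac{16R^2[M^2+o(1)]}{(1-\tau)^2l^4}.$$

Letting $\tau\to0$ gives $\limsup\nu^4\omega\le16R^2M^2$.

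### B.4 Unknown open channel

Choose $I'$ above threshold, and shift both bare energies so that $\tilde E_{\rm b}=0$. The estimates of Appendix A are uniform over the allowed potentials.

Modulo $\pi$, one has $\eta_{\rm o}-\tilde\eta_{\rm o}=\arg\tilde J-\arg J$. The agreement of the background phases thus gives $\tilde pJ-p\tilde J=p\tilde p_1-\tilde pp_1=O(\varepsilon)$. It follows that $\tilde pJ\mathcal E-p\tilde J\tilde{\mathcal E}=O(\varepsilon)$ on $I'$.

The imaginary part of this quantity is $g\,{\rm Im}\,t$, where now $g=p\tilde p(F-\tilde F)$. This function is entire and satisfies Eq. (B.1) with $2R$ in place of $R$. The preceding steps apply on the same circle, with $A=l^2/4R$ and one more factor of $\rho$ in Eq. (B.6). The contour integral is $O(\rho^4l^{-7})=o(1)$, and each sum in Eq. (B.7) runs over its own levels. The resulting constant is $64$.

## C Lower bound

### C.1 Choice of levels

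Fix $0<R'<R$, let $l$ be a large even integer, and set $K=l^2/2\pi R'$. It will be shown that there are $N=[\frac12+o(1)]\,l$ inner levels $\kappa_j^2$, with $\kappa_1>\dots>\kappa_N\ge cl/\ln l$, such that the products

$$\Pi_j=\prod_{i\ne j}\left|1-\kappa_i^2/\kappa_j^2\right|$$

have the following properties:

- (i) $\kappa_j\le CK/j$ and $\Pi_j\ge1/3$ for all $j$.
- (ii) $j\kappa_j/K\to1$ and $\Pi_j\to1/2$ for each fixed $j$.
- (iii) $\sum_j1/\Pi_j=O(l^{1/4})$.

Ideal positions are constructed first, and then moved onto actual levels.

**Ideal positions.** The spherical Hankel function is $h_l^{(1)}(z)=i^{-l-1}e^{iz}Y_0(z)/z$, where

$$Y_0(z)=\sum_{n=0}^l\frac{(l+n)!}{n!\,(l-n)!}\left(\frac{i}{2z}\right)^n=|Y_0|e^{i\theta}.$$

For $z>0$, the standard modulus and phase relations [15] are $\theta(0^+)=l\pi/2$, $\theta(\infty)=0$, $-\theta'=1-|Y_0|^{-2}$, and

$$|Y_0|^2=\sum_{n=0}^l\binom{2n}{n}\frac{(l+n)!}{(l-n)!}\,(2z)^{-2n}.$$

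Put $a=l(l+1)/2$. The series gives $|Y_0|^2\ge1+a/z^2$. Since $(l+n)!/(l-n)!\le(2a)^n$, it also gives $|Y_0|^2\le(1-2a/z^2)^{-1/2}$ for $z^2>2a$.

Let $b=l^{7/4}$, and let $P$ be a fixed integer chosen below. Define $Y=Y_0(1+ib/z)^P$ and $a'=a+Pb\sim a$. The phase $\Theta=\theta+P\arctan(b/z)$ of $Y$ satisfies

$$\frac{a}{a+z^2}\le-\Theta'\le\min\left(1+\frac Pb,\ \frac{2a'}{z^2}\right),\tag{C.1}$$

and $-\Theta'\sim a/z^2$ uniformly for $z\ge l^{3/2}$.

Define $z_j$ by $\Theta(z_j)=j\pi$ for $1\le j\le\lfloor(l+P-1)/2\rfloor$. By Eq. (C.1), $z_j\le2a'/\pi j$ and all gaps are at least $\pi-o(1)$. Above $l^{3/2}/2$, the gaps are at least $cl$.

The function $z\,{\rm Im}\,Y/a'$ is a polynomial in $z^{-2}$ of degree $\lfloor(l+P-1)/2\rfloor$ with constant term 1. It therefore equals $\prod_j(1-z_j^2/z^2)$. Differentiating at $z_j$ gives

$$\Pi_j^0\equiv\prod_{i\ne j}\left|1-\frac{z_i^2}{z_j^2}\right|=\frac{z_j^2\,|Y(z_j)\Theta'(z_j)|}{2a'}\ \ge\ \frac{a}{2a'}\,\frac{z_j^2}{a+z_j^2}\left(1+\frac{b^2}{z_j^2}\right)^{P/2}.\tag{C.2}$$

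For fixed $j$, one has $z_j\sim a/\pi j$ and $|Y(z_j)|\to1$, so $\Pi_j^0\to1/2$.

Discard the $O(l/\ln l)$ points below $l/\ln l$. This only increases the remaining products. For fixed $j$, it changes them by a factor $1+o(1)$.

**Moving onto the levels.** Choose $d_*$ with $\pi R'/2R<d_*<\pi/2$. By Eq. (A.3), each remaining $z_j$ lies within $d_*$ of some number $R'\sqrt{E_n}$. Call this number $R'\kappa_j$, and move all points linearly to their new positions.

Since $2d_*<\pi$, the points keep their order, and their distances stay above a fixed fraction of the initial ones. Along the motion, the derivative of $\ln|1-z_i^2/z_j^2|$ has modulus at most

$$\frac{2d_*z_i}{z_j|z_j-z_i|}\le2d_*\left(\frac1{|z_j-z_i|}+\frac1{z_j}\right).$$

The logarithm of the $j$th product thus changes by at most $C_0S_j$, where

$$S_j=\sum_{i\ne j}\left(\frac1{|z_j-z_i|}+\frac1{z_j}\right)$$

is evaluated at the initial positions. For large $l$, the constant $C_0$ depends only on $d_*$. Now fix $P>8C_0+4$.

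- For $z_j<l^{3/2}$, the gap bound and $z_j\ge l/\ln l$ give $S_j\le2\ln l$. Equation (C.2) then gives $\Pi_j\ge c\,l^{P/4-2C_0}/\ln^2l\ge l$.
- For $z_j\ge l^{3/2}$, the terms $1/z_j$ and the points below $l^{3/2}/2$ contribute $O(l^{-1/2})$ to $S_j$. The other points contribute $O(\ln l/l)$. The product changes by a factor $1+o(1)$, so $\Pi_j\ge[\frac12-o(1)](1+cj^2l^{-1/2})^{P/2}$.

These bounds establish (i)–(iii).

### C.2 Extremal models

Use these levels as the set $\mathcal N$ of Sec. 3, with all $\xi_i=0$. The residues of $h$ are then $c_j=(-1)^{j-1}\kappa_j^2/\Pi_j$. Take $D>0$ and

$$\mathcal S=\{l^3+1,\dots,2l^3\},\qquad m_n=\frac{1+x(-1)^n}{l^3},\qquad\alpha=\sqrt{\frac{D}{4R}},$$

with $x$ to be fixed. The levels in $\mathcal S$ are of order $l^6$, whereas $\sum_j\kappa_j^2=O(l^4)$. Hence $h\to1$ uniformly on $\mathcal S$. Likewise, $m(E)=1+O[(1+|x|)l^{-2}]$ on $\mathcal N$ and on $I$.

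**Zero-energy overlaps.** On $(0,R)$ one has $q=H_{\rm o}u$, with $u=\sum_nq_n\chi_n/E_n$. This function vanishes at both ends, and $u'(R)=-\alpha h(0)m(0)=0$. The remaining boundary value is affine in $x$. By Eq. (A.3) and (iii),

$$\frac{u'(0)}{\alpha}=\sum_{n\in\mathcal N\cup\mathcal S}\frac{\chi_n'(0)}{d_n}\frac{\bar c_n}{E_n}=O(l^{1/4})-[1+o(1)]\,x.$$

It vanishes for some $x=O(l^{1/4})$, which is now chosen. By Green's identity, $q$ is then orthogonal to every zero-energy solution, as stated in Sec. 4.2.

**Norms.** On $\mathcal S$, each $q_n^2$ is $O(Dl^{1/2})$. These components contribute $O(Dl^{7/2})=o(DK^2)$ to the squared norms.

On $\mathcal N$, Eqs. (7) and (A.3) with (ii) give, for fixed $j$,

$$s_j\sim\sqrt{\frac D2}\,\frac Kj,\qquad q_j\sim(-1)^{j-1}\sqrt{\frac D2}\,\frac Kj.$$

By (i), both are bounded by $C\sqrt DK/j$ for all $j$. Dominated convergence yields

$$\|s+q\|^2\sim2DK^2\sum_{j\ \rm odd}\frac1{j^2}=\frac{Dl^4}{16R'^2},\qquad\|s-q\|^2\sim\frac{Dl^4}{48R'^2}.$$

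With $w^0=0$ and $D=16(1-\tau)R'^2M^2/l^4$, both models satisfy Eq. (2) for large $l$.

**Observables.** The bracket in Eq. (9) is bounded on $I$, and

$$\max_I|h|\le\left(\frac{C\ln^2l}{l^2}\right)^N=e^{-[1+o(1)]\,l\ln l}.$$

For $l\sim(1+\tau)\nu$, the two functions $\mathcal E^\pm$ thus differ by less than $\varepsilon$ on $I$. Letting $\tau\to0$ and $R'\to R$ gives $\liminf\nu^4\omega\ge16R^2M^2$. This completes the proof of Eq. (11).

For a given model $(E_{\rm b},w)$ with $\|w\|<M$, let $w^0$ be $w$ with its components on $\mathcal N\cup\mathcal S$ removed. Replace $M^2$ by $M^2-\|w\|^2$ in $D$, and set $E_{\rm b}^\pm=E_{\rm b}\pm D/2$. The same estimates hold, because $w^0$ is orthogonal to $s\pm q$. The couplings $w^\pm$ converge weakly to $w$, so the continuity of the Green's function gives $\mathcal E^\pm\to\mathcal E$ uniformly on $I$.

## D Multichannel uniqueness

### D.1 Branches of the van der Waals tail

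For $r>R$, the outgoing solution is $f(kr)$, where

$$f''+(1+\zeta x^{-6})f=0,\qquad\zeta=C_6k^4,$$

and $f\sim e^{ix}$ at infinity for $0\le\arg x\le\pi$. This solution is entire in $\zeta$ and continues analytically around $x=0$. After $n$ turns of $E=k^2$ around the threshold, it becomes $f_n(x)=f(xe^{in\pi})$.

Since $f_1\sim e^{-ix}$ for $x\to+\infty$, the Wronskians are $W[f_0,f_1]=-2i$ and, by continuation, $W[f_1,f_2]=2i$.

Write $f=e^{ix}+\zeta f^{(1)}+O(\zeta^2)$. The differential equation gives $\frac{d}{dx}W[e^{ix},f^{(1)}]=-e^{2ix}x^{-6}$, and hence

$$W[f_0,f_2]=-\zeta\oint\frac{e^{2ix}}{x^6}\,dx+O(\zeta^2)=\frac{8\pi}{15}\zeta+O(\zeta^2).$$

This does not vanish identically. For $C_6\ne0$, the function $t(E)$ therefore has three branches that are pairwise distinct except at isolated energies.

### D.2 Recovery of the potential

Let $\Phi$ be the regular matrix solution for Eq. (13). The log-derivative matrix $\mathsf Y(E)=\Phi'(R)\Phi(R)^{-1}$ is symmetric and meromorphic in the whole plane. The matrix Borg–Marchenko theorem states that this function determines $\mathsf V$ almost everywhere on $(0,R)$ [14,16].

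Introduce independent variables $t_j$ and the matrix

$$G=[{\rm diag}(t_j)-\mathsf Y(E)]^{-1}.$$

When $t_j=t(E-E^{(j)})$ for all $j\ge2$, eliminating the closed channels gives $1/G_{11}=t_1-L(E)$. Here $L$ is the logarithmic derivative at $R$ of the physical open-channel wave function, which is fixed by $\eta$ and the tail.

Equal phase shifts therefore imply $G_{11}=\tilde G_{11}$ for these values of $t_j$ and all $t_1$. After clearing denominators, this is a polynomial relation of degree at most two in each $t_j$. Its coefficients are single-valued meromorphic functions of $E$.

The relation persists under analytic continuation in $E$. Because the thresholds are distinct, a loop around one of them changes the branch of only one $t_j$. By Appendix D.1, the polynomial vanishes for generic $E$ on a grid with three distinct values of each variable. It therefore vanishes identically, and $G_{11}=\tilde G_{11}$ as rational functions of all the $t_j$.

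For generic $E$, the non-zero entries of $\mathsf Y$ connect all channels. Otherwise $U\mathsf YU\equiv\mathsf Y$ for some sign matrix $U\ne\pm1$. The Borg–Marchenko theorem would then give $U\mathsf VU=\mathsf V$, and the channels would split. It follows that no $G_{1j}$ vanishes identically: in the expansion in powers of the $1/t_i$, a shortest path from $1$ to $j$ gives a monomial that no other walk produces.

Finally,

$$\frac{\partial G_{11}}{\partial t_j}=-G_{1j}^2,\qquad\frac{\partial G_{1j}}{\partial t_i}=-G_{1i}G_{ij}.$$

The first identity determines each $G_{1j}$ up to a sign. The second then determines every $G_{ij}$. Thus $\tilde{\mathsf Y}(E)=U\mathsf Y(E)U$ for some sign matrix $U$.

There are finitely many sign matrices, so one of them works for uncountably many $E$, and hence for all $E$ by analyticity. The Borg–Marchenko theorem gives Eq. (14).
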